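\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[Reactive flows with unbounded reaction rates]{Global existence for multicomponent reactive flows with unbounded reaction rates: the optimal growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a combustion model coupling the Navier-Stokes and heat equations with Stefan-Maxwell diffusion in dimension $n=2,3$. The reaction rates are bounded by a nondecreasing function $k$ of the temperature, of polynomial growth. We prove that global weak solutions exist for all mixtures, all such rates and all data if and only if $\int^\infty s^nk(s)^{-n/2}ds=\infty$. For powers this means an exponent at most $2+2/n$. For irreversible or thermodynamically consistent kinetics every exponent is allowed, and the temperature is bounded uniformly in time.
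\end{abstract}

\maketitle

\section{Introduction}

This article deals with premixed flames involving many species whose binary diffusion coefficients are different. The model consists of:

- the Navier-Stokes equations with buoyancy for the velocity $v$,

- a heat equation for the temperature $\theta$,

- reaction-diffusion equations for the mass fractions $Y_1,\dots,Y_N$, with fluxes given by the Stefan-Maxwell law.

Marion and Temam \cite[Theorem 2.2]{MT} proved that this system has global weak solutions if the reaction rates are \emph{bounded} functions of the temperature and every species is present in the incoming gas. The first assumption excludes the modified Arrhenius laws $\theta^pe^{-E/\theta}$, $p>0$, which are common in detailed chemistry. The second excludes a fresh gas free of products and radicals.

We remove the second assumption and determine how far the first can be relaxed. If the rates are bounded by $k(\theta)$, with $k$ nondecreasing and of polynomial growth, the exact condition for global existence is
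\begin{equation}\label{crit}
\int_1^\infty\frac{s^n}{k(s)^{n/2}}\,ds=\infty .
\end{equation}
Here is a heuristic explanation. Reactions of rate $k$ can sustain oscillations of the composition with wavelength $k^{-1/2}$. Cross diffusion turns them into a mean flux of enthalpy of size $k^{1/2}$, which may oppose heat conduction. An unbounded hot spot with $|\nabla\theta|=k(\theta)^{1/2}$ can then be maintained, and \eqref{crit} says that it would contain infinitely much heat.

The plan is the following. Section 2 contains the equations and the results. In Section 3 we construct a smooth Gibbs energy for the Stefan-Maxwell fluxes. In Section 4 we solve a modified system and derive a family of energy inequalities weighted by the enthalpy. In Section 5 we bound the temperature by a comparison argument for the heat lying above each level, and we pass to the limit. Section 6 gives a solution of the full system that blows up when \eqref{crit} fails.

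Global weak solutions of isothermal Stefan-Maxwell systems were obtained in \cite{JS}, in \cite{CJ} with a flow, and in \cite{DJT} with reversible reactions. A nonisothermal model without reactions is treated in \cite{GJ}, and global strong solutions for three species without reactions are constructed in \cite{Bo}. The growth of the rates with temperature does not arise in these works. It has been studied mainly for one reactant with Fickian diffusion, where polynomial growth causes no blow-up \cite{HMP} and much faster growth is allowed; see \cite{HY,LRR,Wa}. Thus the threshold \eqref{crit} has no counterpart for that model. Critical exponents for scalar equations with a superlinear drift are studied in \cite{BL}.

Several of our tools come from earlier work. The shifted Gibbs energy appears in \cite{MT}, where the shift tends to zero. Fixed regularizations of the entropy are used in \cite{BRZ,GKT}. Our weighted energies are related to the Lyapunov functionals of \cite{HY}, and the comparison argument to parabolic symmetrization \cite{Ba}. Defining the nonlinearity from a prescribed singular solution is the method of Pierre and Schmitt \cite{PS}. We combine it with spirals like those of Nash \cite{Na}, with Whitney's general position argument, and with relative entropy, used for weak-strong uniqueness of Stefan-Maxwell systems in \cite{HJT}.

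\section{The Equations and the Main Results}

\subsection{Description of the problem}
Let $n=2$ or $3$ and $\Omega=\Omega'\times(0,l)$, where $\Omega'$ is an interval or a rectangle. We write $\Gamma_0$, $\Gamma_1$, $\Gamma_s$ for the bottom, the top and the sides, and $\nu$ for the outer normal. Set
\[
\Sigma=\Big\{Y\in\R^N:\ Y_i\ge0,\ \sum Y_i=1\Big\},\qquad \E=\Big\{z\in\R^N:\ \sum z_i=0\Big\}.
\]
The system of \cite{MT} is
\begin{gather}
\partial_tv+(v\cdot\nabla)v-Pr\,\Delta v+\nabla\pi=\sigma\theta e_n,\qquad\nabla\cdot v=0,\label{ns}\\
\LL\theta=-h\cdot\omega(\theta,Y),\qquad\text{where }\LL=\partial_t+v\cdot\nabla-\Delta,\label{heat}\\
\partial_tY_i+v\cdot\nabla Y_i+\nabla\cdot F_i=\omega_i(\theta,Y),\qquad1\le i\le N.\label{spec}
\end{gather}
With $z_M=\sum z_i/M_i$ for $z\in\R^N$, the mole fractions are $X_i=Y_i/(M_iY_M)$, and the fluxes solve
\begin{equation}\label{sm}
\sum_{j\ne i}d'_{ij}(Y_jF_i-Y_iF_j)=-Y_M^2\nabla X_i,\qquad\sum_iF_i=0,\qquad d'_{ij}=\frac{d_{ij}}{M_iM_j}.
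\end{equation}
The constants $Pr$, $\sigma$, $h_i$, $M_i$ and $d_{ij}=d_{ji}$ are positive. The boundary conditions are
\begin{equation}\label{bc}
\begin{gathered}
v_i=0\text{ on }\partial\Omega\ (i<n),\qquad v_n=1\text{ on }\Gamma_0\cup\Gamma_1,\qquad\partial_\nu v_n=0\text{ on }\Gamma_s,\\
\theta=0,\ Y=Y^u\text{ on }\Gamma_0,\qquad\partial_\nu\theta=0,\ F_i\cdot\nu=0\text{ on }\Gamma_1\cup\Gamma_s,
\end{gathered}
\end{equation}
where $Y^u$ is any point of $\Sigma$. We always assume that
\begin{equation}\label{rates}
\omega:[0,\infty)\times\Sigma\to\E\text{ is continuous},\qquad\omega_i\ge0\text{ if }Y_i=0,\qquad h\cdot\omega(0,Y)\le0 .
\end{equation}

Let $H^1_{\Gamma_0}$ be the space of $H^1$ functions vanishing on $\Gamma_0$. Let $\V$ be the space of divergence free fields $u\in H^1(\Omega)^n$ with $u_i=0$ on $\partial\Omega$ for $i<n$ and $u_n=0$ on $\Gamma_0\cup\Gamma_1$. The initial data satisfy
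\begin{equation}\label{data}
u_0=v_0-e_n\in\overline{\V}^{\,L^2},\qquad0\le\theta_0\in L^2(\Omega),\qquad Y_0:\Omega\to\Sigma\text{ measurable}.
\end{equation}
A \emph{weak solution} on $(0,T)$ is a triple $(v,\theta,Y)$ with $\theta\ge0$, $Y\in\Sigma$, $\omega(\theta,Y)\in L^1(\Omega\times(0,T))$,
\[
u=v-e_n\in L^\infty(0,T;L^2)\cap L^2(0,T;\V),\qquad\theta,\ Y_i-Y_i^u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_{\Gamma_0}),
\]
which satisfies the variational form of \eqref{ns}--\eqref{bc} with these initial data. The test functions are in $\V$ for $v$ and in $H^1_{\Gamma_0}\cap L^\infty$ for $\theta$ and $Y_i$. We also require Leray's inequality
\begin{equation}\label{leray}
\tfrac12\|u(t)\|_2^2+Pr\int_0^t\|\nabla u\|_2^2\le\tfrac12\|u_0\|_2^2+\sigma\int_0^t\!\!\int_\Omega\theta u_n\quad\text{for a.e. }t .
\end{equation}
A solution is \emph{global} if this holds for all $T$. A \emph{growth function} is a nondecreasing function $k:[0,\infty)\to[1,\infty)$.

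\subsection{Existence results}

\begin{thm}\label{t1}
Assume \eqref{rates}, \eqref{data} and $|\omega(\theta,Y)|\le k(\theta)$, where the growth function $k$ satisfies \eqref{crit} and $k(s)\le C(1+s)^p$ for some $p\ge2$. Let $\theta_0\in L^q(\Omega)$, with $2\le q<\infty$ and $p<2+2q/n$. Then there is a global weak solution, and $\theta\in L^\infty(\Omega\times(t,T))$ for all $0<t<T<\infty$.
\end{thm}

\begin{rem}
Theorem 2.2 of \cite{MT} corresponds to a constant $k$ and to $Y_i^u>0$ for all $i$. For the same initial data, Theorem \ref{t1} allows $|\omega|\le C(1+\theta)^{2+2/n}\log^{2/n}(2+\theta)$. By Theorem \ref{t3} below, neither exponent can be increased.
\end{rem}

Condition \eqref{crit} is not needed for two classes of kinetics. Let $\mu_i=M_i^{-1}\log X_i$.
\begin{itemize}
\item[(I)] There are $\gamma\in\R^N$ and $C$ such that $|\omega|\le C-\gamma\cdot\omega$.
\item[(R)] $\omega$ is locally H\"older continuous, and there are $\gamma\in\R^N$ and $c_0,\theta_*,C\ge0$ such that
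\[
\sum_i\Big(\mu_i+\gamma_i+\frac{c_0h_i}{\theta_*+\theta}\Big)\omega_i\le C\qquad\text{if $\theta\ge1$ and all $Y_i>0$.}
\]
\end{itemize}
Condition (I) holds for a finite set of irreversible reactions that all decrease one linear function of $Y$, for instance exothermic ones. Condition (R) with $C=0$ is the second law of thermodynamics. It holds for reversible mass action kinetics in the mole fractions, with detailed balance and van 't Hoff's law, whatever the forward rate constants.

\begin{thm}\label{t2}
Assume \eqref{rates}, \eqref{data} and $\theta_0\in L^\infty(\Omega)$.

(i) Under (I) there is a global weak solution, without any growth condition.

(ii) Under (I) or (R), if $|\omega|\le C(1+\theta)^p$ for some $p$, there is a global weak solution with $\theta\in L^\infty(\Omega\times(0,\infty))$.
\end{thm}

\subsection{Optimality}

\begin{thm}\label{t3}
Let $n$, $\Omega$, $Pr$, $\sigma$ be as above, let $d>0$, and let $k$ be any growth function for which \eqref{crit} fails. There exist a mixture with $N=4n+13$, $M_i=1$, $d_{ij}\in\{1,1+d\}$ and $Y_i^u>0$, $C^\infty$ rates satisfying \eqref{rates} and $|\omega|\le Ck(\theta)$, data \eqref{data} with $\theta_0$ bounded, and $T_*\in(0,\infty)$ with the following property. For each $T<T_*$ there is exactly one weak solution on $(0,T)$. It is smooth inside $\Omega$, and
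\[
\|\theta(t)\|_{2}\to\infty\qquad\text{as }t\to T_* .
\]
In particular there is no weak solution on $(0,T_*)$.
\end{thm}

\begin{rem}
These rates vanish near $\partial\Sigma$, so they satisfy all the assumptions of \cite{MT} except boundedness. They are not of mass action type, and we do not know the least possible $N$. The number $d$ may be arbitrarily small, whereas for $d=0$ one has $\LL(\theta+h\cdot Y)=0$ and no blow-up is possible.
\end{rem}

\section{The Stefan-Maxwell Equations and a Regular Gibbs Energy}

By \cite[Theorem 3.1]{MT}, for $Y\in\Sigma$ the left side of the first equation in \eqref{sm} defines an invertible linear map of $\E$. Hence $F=-A(Y)\nabla Y$, where for $z\in\E$ the vector $w=A(Y)z\in\E$ solves
\begin{equation}\label{alg}
\sum_jd'_{ij}(Y_jw_i-Y_iw_j)=\frac{Y_Mz_i-Y_iz_M}{M_i}.
\end{equation}
The map $A$ is smooth on a neighborhood of $\Sigma$ in the plane $Y^u+\E$. We may set $d'_{ii}=1$. Dividing \eqref{alg} by $\sum_jd'_{ij}Y_j>0$ gives, near $\Sigma$,
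\begin{equation}\label{face}
(A(Y)z)_i=b_i(Y)z_i+Y_i\,O(|z|),\qquad b_i\ge c>0 .
\end{equation}

The Gibbs energy $G(Y)=\sum Y_i\mu_i$ satisfies $\partial_iG=\mu_i$. For $0<\eta\le1$ and $\mathbf 1=(1,\dots,1)$ put
\[
G_\eta(Y)=G(Y+\eta\mathbf 1),\qquad|z|_\eta^2=\sum_i\frac{z_i^2}{Y_i+\eta}\ge\frac{|z|^2}2 .
\]
Then
\begin{equation}\label{hess}
G_\eta''(Y)(z,w)=\sum_i\frac{z_iw_i}{M_i(Y_i+\eta)}-\frac{z_Mw_M}{(Y+\eta\mathbf 1)_M}.
\end{equation}
By the Cauchy-Schwarz inequality this form is positive definite on $\E$, since $Y+\eta\mathbf 1\notin\E$.

\begin{lem}\label{gibbs}
There are $\eta_0,c,C>0$ such that for $0<\eta\le\eta_0$, $Y\in\Sigma$ and $z\in\E$,
\[
G_\eta''(z,Az)\ge c|z|_\eta^2,\qquad|G_\eta'\cdot z|+|G_\eta'\cdot Az|\le C|z|_\eta,\qquad|G_\eta|\le C .
\]
\end{lem}

\begin{proof}
The upper bounds follow from \eqref{face} and $|\partial_iG_\eta|\le C(Y_i+\eta)^{-1/2}$. If the lower bound fails, there are $\eta_k\to0$, $Y^k\to Y$ and $z^k\to z$, with $|z^k|_{\eta_k}=1$ at $Y^k$, along which the left side has upper limit at most $0$. Let $I=\{i:Y_i>0\}$ and $w=A(Y)z$. For $i\notin I$ we have $z_i=0$, hence $w_i=0$. Write $w_i=Y_iV_i$ for $i\in I$. By \eqref{alg}, the terms of \eqref{hess} with $i\in I$, together with the last term, tend to
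\[
\frac1{Y_M}\sum_{i\in I}V_i\,\frac{Y_Mz_i-Y_iz_M}{M_i}=\frac1{2Y_M}\sum_{i,j\in I}d'_{ij}Y_iY_j(V_i-V_j)^2 .
\]
By \eqref{face}, the sum of the other terms is at least $c\sum_{i\notin I}(z_i^k)^2/(Y_i^k+\eta_k)-o(1)$. So this last sum tends to $0$ and the $V_i$ are all equal. As $w\in\E$, we get $w=0$. Then $z$ is parallel to $Y$ by \eqref{alg}, so $z=0$. This contradicts $|z^k|_{\eta_k}=1$.
\end{proof}

Choose $C_0$ with $|h\cdot(A(Y)z-z)|\le C_0|z|$ on $\Sigma\times\E$. Subtract from $G_{\eta_0}$ its tangent plane at $Y^u$ and multiply by a large constant. We obtain a function $g$, smooth and uniformly convex near $\Sigma$ in $Y^u+\E$, such that
\begin{equation}\label{g}
g(Y^u)=0,\qquad g'(Y^u)=0,\qquad g''(z,Az)\ge(C_0^2+1)|z|^2\quad\text{on }\Sigma\times\E .
\end{equation}

\section{The Modified System}

\subsection{A chain rule}
Let $v-e_n\in L^2(0,T;\V)$. Let $U\in L^2(0,T;H^1_{\Gamma_0})^m$ be a variational solution of
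\[
\partial_tU+v\cdot\nabla U+\nabla\cdot\mathcal F=f,\qquad\mathcal F\cdot\nu=0\text{ on }\Gamma_1\cup\Gamma_s,\qquad U(0)=U_0\in L^2,
\]
with $\mathcal F\in L^2$ and $f\in L^1$. If $E\in C^2(\R^m)$ has bounded first and second derivatives and $E(0)=0$, $E'(0)=0$, then for a.e. $t$
\begin{equation}\label{chain}
\int_\Omega E(U(t))+\int_0^t\!\!\int_{\Gamma_1}E(U)=\int_\Omega E(U_0)+\int_0^t\!\!\int_\Omega\big(\mathcal F\cdot\nabla E'(U)+f\cdot E'(U)\big).
\end{equation}
To see this, include $v\cdot\nabla U\in L^1$ in the source. Reflect the equation oddly across $\Gamma_0$ and evenly across the other faces, and mollify in $x$. Multiply by $E'$ of the mollified function, integrate over $\Omega$ and pass to the limit. Finally use $\int_\Omega v\cdot\nabla E(U)=\int_{\Gamma_1}E(U)$.

If $E\ge0$, the boundary term can be dropped. In particular a solution of $\LL w=f$, with the boundary conditions of $\theta$, satisfies the same energy inequalities for $(\pm w-s)^+$, $s\ge0$, as when $v=0$. This gives the weak maximum principle. Since $3>(n+2)/2$, De Giorgi's iteration \cite[Chapter III, \S7]{LSU} also gives
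\begin{equation}\label{sup}
\|w\|_{L^\infty(\Omega\times(0,T))}\le\|w(0)\|_\infty+C\|f\|_{L^3(\Omega\times(0,T))}\qquad(T\le2),
\end{equation}
with $C$ depending only on $\Omega$.

\subsection{The modified equations}
For $j\ge1$ we replace $\omega$ by $\omega^j=\omega/(1+|\omega|/j)$ and $\theta_0$ by $\min(\theta_0,j)$. The rates $\omega^j$ are bounded and satisfy \eqref{rates}.

\begin{prop}\label{approx}
The modified problem has a global weak solution. For each $T$, $\theta$ is bounded on $\Omega\times(0,T)$ and $\theta,Y\in C([0,T];L^2)$.
\end{prop}

\begin{proof}
Extend $g$ from a neighborhood of $\Sigma$ to a smooth function on $Y^u+\E$ with $c\le g''\le C$. Replace $A$ by $\xi A+(1-\xi)\mathrm{Id}$, where the cut-off $\xi$ equals $1$ on $\Sigma$ and is supported close to $\Sigma$. Then \eqref{face} and $g''(z,Az)\ge c|z|^2$ hold on the whole plane. Extend the rates as $\omega^j(\theta^+,Y^+/\sum Y_i^+)$.

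The map $g':Y^u+\E\to\E$ is a bi-Lipschitz diffeomorphism. We apply Galerkin's method to the unknowns $u$, $\theta$ and $g'(Y)$, using for the last two the eigenfunctions of $-\Delta$ in $H^1_{\Gamma_0}$. Testing with these unknowns bounds $u,\theta,Y$ in $L^\infty(L^2)\cap L^2(H^1)$, since the convective terms are nonnegative. The equations bound the time derivative of each fixed Fourier coefficient of $u,\theta,Y$ in $L^{4/3}(0,T)$. Hence a subsequence converges strongly in $L^2(\Omega\times(0,T))$ for all $T$. The limit solves the equations and satisfies \eqref{leray}.

Let $\beta$ be smooth and convex, with $\beta=0$ on $[0,\infty)$ and $\beta'=-1$ on $(-\infty,-1]$. Apply \eqref{chain} to $\delta\beta(Y_i/\delta)$. By \eqref{rates} and \eqref{face},
\[
\int_\Omega\delta\beta(Y_i(t)/\delta)\le C\iint_{\{-\delta<Y_i<0\}}|\nabla Y|^2\longrightarrow0\qquad(\delta\to0).
\]
Thus $Y\in\Sigma$. The same test gives $\theta\ge0$, and $\theta$ is bounded by \eqref{sup}. Then $\partial_t\theta$ and $\partial_tY_i$ are in $L^2(0,T;(H^1_{\Gamma_0})')$, which gives continuity in time.
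\end{proof}

Until the end of Section 5, $(v,\theta,Y)$ denotes this solution and constants are independent of $j$.

\subsection{The energy equation}
The enthalpy $H=\theta+h\cdot(Y-Y^u)$ vanishes on $\Gamma_0$, satisfies $|H-\theta|\le C$, and solves an equation without source:
\begin{equation}\label{enth}
\partial_tH+v\cdot\nabla H=\nabla\cdot(\nabla H+Q),\qquad Q=h\cdot(A(Y)-\mathrm{Id})\nabla Y,\qquad|Q|\le C_0|\nabla Y| .
\end{equation}

\begin{prop}\label{energy}
There is $\eps_0>0$ with the following property. Let $\phi$ be smooth, with $\phi(0)=\phi'(0)=0$, $\psi=\phi''>0$ and $|\psi'|+|\psi''|\le\eps_0\psi$. Then $E=\phi(H)+\psi(H)g(Y)$ satisfies
\begin{equation}\label{en}
\frac d{dt}\int_\Omega E+\frac12\int_\Omega\psi(H)\big(|\nabla H|^2+|\nabla Y|^2\big)\le C_1\int_\Omega\psi(H)|\omega^j|,\qquad C_1=\max_\Sigma|g'| .
\end{equation}
\end{prop}

\begin{proof}
We use \eqref{chain} for the bounded function $(H,Y-Y^u)$ and note that $E\ge0$. The dissipation is
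\[
\nabla(\phi'+\psi'g)\cdot(\nabla H+Q)+\nabla(\psi g')\cdot A\nabla Y .
\]
By \eqref{g} and \eqref{enth}, the terms without derivatives of $\psi$ add up to
\[
\psi\big(|\nabla H|^2+\nabla H\cdot Q+g''(\nabla Y,A\nabla Y)\big)\ge\psi\big(\tfrac34|\nabla H|^2+|\nabla Y|^2\big).
\]
The others are bounded by $C\eps_0\psi(|\nabla H|^2+|\nabla Y|^2)$.
\end{proof}

\section{The Full System}

We first prove Theorem \ref{t1}. Fix $T>0$.

\subsection{First estimates}
Take $\psi(s)=e^{-\eps s}$ in \eqref{en}, with $\eps$ small. The right side is bounded, because $k$ grows polynomially. As $H\ge-C$ and $\phi$ grows linearly at $+\infty$, we find
\begin{equation}\label{L1}
\sup_{t\le T}\|H(t)\|_1\le C .
\end{equation}

Next take $\psi_m(s)=(1+\eps^2s^2)^{(m-2)/2}$, where $m\ge q$ and $\eps=\eps(m)$ is small. Put $w=(1+H^2)^{1/2}$ and $y_m=1+\int E$, which is comparable with $\int w^m$. Then
\[
y_m'+c\big(\|w^{m/2}\|_{H^1}^2+\|\nabla H\|_2^2+\|\nabla Y\|_2^2\big)\le C\int_\Omega w^{m+p-2}.
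\]
We apply the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\int_\Omega|f|^{2+2r/n}\le C\|f\|_{H^1}^2\Big(\int_\Omega|f|^r\Big)^{2/n},\qquad0<r\le2,
\end{equation}
with $f=w^{m/2}$ and $r=2q/m$. Since $p-2<2q/n$, Young's inequality shows that, as long as $y_q\le1+\sup_jy_q(0)$,
\begin{equation}\label{short}
y_m'+c\int_\Omega\big(w^{m+2q/n}+|\nabla H|^2+|\nabla Y|^2\big)\le C_m .
\end{equation}
The case $m=q$ shows that this lasts up to a time $t_1>0$ independent of $j$. By H\"older's inequality $y_m'+cy_m^{1+2q/(nm)}\le C_m$, whence
\begin{equation}\label{smooth}
y_m(t)\le C_m\big(1+t^{-nm/(2q)}\big),\qquad0<t\le t_1,\quad m\ge q .
\end{equation}

\subsection{The heat above a given level}

\begin{prop}\label{level}
For every finite $m$, $H$ is bounded in $L^\infty(t_1,T;L^m(\Omega))$.
\end{prop}

\begin{proof}
\emph{Step 1: a differential inequality.} Let $\Phi(s)=\eps^{-1}\log(1+e^{\eps s})$ and $\rho=\Phi'$. Then $\rho'=\eps\rho(1-\rho)$, $|\rho''|\le\eps\rho'$ and $|\rho'''|\le\eps^2\rho'$. Fix $\eps$ with $\eps+\eps^2\le\eps_0$ and $\eps^2\max_\Sigma g\le1/2$. For $\lambda\ge1$ set
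\begin{gather*}
I(\lambda,t)=\int_\Omega\big[\Phi(H-\lambda)-\Phi(-\lambda)-\rho(-\lambda)H+\rho'(H-\lambda)g(Y)\big],\\
a(\lambda,t)=\int_\Omega\rho(H-\lambda),\qquad b(\lambda,t)=\int_\Omega\rho'(H-\lambda)>0 .
\end{gather*}
These functions are continuous, and smooth in $\lambda$. By \eqref{L1},
\begin{equation}\label{Ider}
I\le C,\qquad-\partial_\lambda I\le2a+Ce^{-\eps\lambda},\qquad\partial_\lambda^2I\ge\tfrac12b-Ce^{-\eps\lambda}.
\end{equation}
Since $n/(n-1)\le2$, we have $\int\rho(H-\lambda)^{n/(n-1)}\ge\int\rho(H-\lambda)^2=a-b/\eps$. The function $\rho(H-\lambda)-\rho(-\lambda)$ vanishes on $\Gamma_0$. So the Sobolev inequality in $W^{1,1}$ gives
\[
c\big[(a-b/\eps)^{1-1/n}-Ce^{-\eps\lambda}\big]\le\int_\Omega\rho'(H-\lambda)|\nabla H|\le\Big(b\int_\Omega\rho'(H-\lambda)|\nabla H|^2\Big)^{1/2}.
\]
Where $\theta>2\lambda$ we have $\rho'(H-\lambda)k(\theta)\le Ce^{-\eps\theta/2}k(\theta)\le Ce^{-\eps\lambda/2}$. Therefore \eqref{en}, with $\psi=\rho'(\cdot-\lambda)$, yields
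\begin{equation}\label{It}
\partial_tI\le-\frac cb\Big(\big[(a-b/\eps)^{1-1/n}-Ce^{-\eps\lambda}\big]^+\Big)^2+C_1k(2\lambda)\,b+Ce^{-\eps\lambda/2}.
\end{equation}

\emph{Step 2: a barrier.} Fix $m\ge3$. We shall choose, in this order, $\delta$ small, $\lambda_0$ large and $\Lambda\ge1$ large. Set
\begin{gather*}
\kappa(s)=k(s)^{-1/2}\min\big(1,(\Lambda/s)^m\big),\qquad r(\lambda)=\inf_{s\ge0}\kappa(2\lambda+2s)e^{\delta s},\\
R(\lambda)=\delta\int_\lambda^\infty r,\qquad\bar I(\lambda)=\int_\lambda^\infty R^n .
\end{gather*}
The function $r$ is nonincreasing and $e^{\delta\lambda}r$ is nondecreasing. Thus $r$ is continuous and $R\ge r$. Also $k(2\lambda)r^2\le1$. For $s\ge1$ we have $cs^{-m-p/2}\le\kappa(s)\le1$, uniformly in $\Lambda$. Separating $s\le\lambda$ from $s\ge\lambda$ in the infimum, we obtain for $\lambda\ge\lambda_0$
\begin{equation}\label{low}
R(\lambda)\ge r(\lambda)\ge\kappa(4\lambda)\ge c\lambda^{-m-p/2},
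\end{equation}
with $c$ and $\lambda_0$ independent of $\Lambda$.

Suppose that at a point with $\lambda\ge\lambda_0$
\begin{equation}\label{touch}
\partial_\lambda I=\bar I'=-R^n,\qquad\partial_\lambda^2I\le\bar I''=n\delta R^{n-1}r .
\end{equation}
If $\lambda_0$ is large, \eqref{low} allows us to absorb the exponential terms. From \eqref{Ider} we get $a\ge R^n/3$ and $b\le3n\delta R^{n-1}r\le3n\delta R^n$. Hence $a-b/\eps\ge R^n/4$ if $36n\delta\le\eps$. The right side of \eqref{It} is then at most
\[
\frac{R^{n-1}}r\Big(-\frac{c'}\delta+3nC_1\delta\Big)+Ce^{-\eps\lambda/2},
\]
where $c'>0$ depends only on $\Omega$. This is negative for $\delta$ small and $\lambda_0$ large, whatever $\Lambda$.

\emph{Step 3: comparison.} By \eqref{smooth}, $I(\lambda,t_1)$ decays faster than any power of $\lambda$, uniformly in $j$. By \eqref{low} we can increase $\lambda_0$ so that $I(\cdot,t_1)<\bar I$ on $[\lambda_0,\infty)$ for every $\Lambda$. Moreover $R(\lambda)\ge\delta\lambda\kappa(8\lambda)$, so
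\[
\bar I(\lambda_0)\ge\delta^n\int_{\lambda_0}^{\Lambda/8}\lambda^nk(8\lambda)^{-n/2}d\lambda .
\]
Here we use \eqref{crit}: it allows us to fix $\Lambda$, independently of $j$, with $I(\lambda_0,t)<\bar I(\lambda_0)$ on $[t_1,T]$. Finally, for fixed $j$ the function $H$ is bounded. Thus $I$ decays exponentially in $\lambda$, and $I<\bar I$ for large $\lambda$ and all $t\le T$.

If $I<\bar I$ failed on $[\lambda_0,\infty)\times[t_1,T]$, there would be a first time $t>t_1$ and a level $\lambda>\lambda_0$ with $I(\lambda,t)=\bar I(\lambda)$. There \eqref{touch} holds. The right side of \eqref{It} is continuous, so $I(\lambda,\cdot)$ is strictly decreasing near $t$. This contradicts the choice of $t$. Since $\Phi(s)\ge s^+$, we conclude that
\[
\int_\Omega(H-\lambda)^+\le\bar I(\lambda)+Ce^{-\eps\lambda}\le C\lambda^{1-n(m-1)},\qquad\lambda\ge\lambda_0,\quad t_1\le t\le T .
\]
As $m$ is arbitrary, the proposition follows.
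\end{proof}

\subsection{Passage to the limit $j\to\infty$}\label{limit}
By \eqref{smooth} and Proposition \ref{level}, $\theta$ and $\omega^j(\theta,Y)$ are bounded in $L^3(\Omega\times(t,T))$ for each $t>0$. Applying \eqref{sup} to $\theta$ times a cut-off in time, we bound $\theta$ in $L^\infty(\Omega\times(t,T))$.

We now use \eqref{short} with $m=q$ on $(0,t_1)$, and \eqref{en} with $\psi=1$ on $(t_1,T)$. They bound $\theta$ and $Y$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and $\theta$ in $L^{q+2q/n}(\Omega\times(0,T))$. Since $q+2q/n>p$, the functions $\omega^j(\theta,Y)$ are equi-integrable. By \eqref{leray}, $u$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;\V)$. The equations bound the time derivatives in $L^1$ with values in the dual of a Sobolev space.

The Aubin-Lions-Simon lemma and a diagonal argument give a subsequence converging in $L^2(\Omega\times(0,T))$ and a.e., for all $T$. The rates converge in $L^1$ by Vitali's theorem, and the fluxes converge weakly in $L^2$. Inequality \eqref{leray} is preserved by lower semicontinuity. Theorem \ref{t1} is proved.

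\subsection{Proof of Theorem \ref{t2}}
We regard $\theta=H-h\cdot(Y-Y^u)$ as a function of $(H,Y)$. In cases (I) and (R) respectively, let
\[
\hat g=g+(1+C_1)\gamma\cdot Y,\qquad\hat g=\Lambda\Big(G_\eta(Y)+\gamma\cdot Y-c_0\log\frac{\theta_*+\theta}{\theta_*+H}\Big).
\]
We use $\hat g$ only where $H\ge1/\eps$, with $\eps$ small. There $\theta\ge1$, and the logarithm is $O(\eps)$ in $C^2$.

In case (I), $\partial_Y\hat g\cdot\omega^j\le C-|\omega^j|$. In case (R), the $\mu_i$ are homogeneous of degree zero, so $G_\eta'(Y)=\mu(Y^\eta)$ with $Y^\eta=(Y+\eta\mathbf 1)/(1+N\eta)\in\Sigma$. By H\"older continuity, $\mu(Y^\eta)\cdot(\omega(\theta,Y)-\omega(\theta,Y^\eta))\to0$ as $\eta\to0$, uniformly for bounded $\theta$. Given $j$ and $T$, we can therefore choose $\eta$ so that $\partial_Y\hat g\cdot\omega^j\le C$ along the solution on $(0,T)$. This constant and those below are independent of $j$, $T$ and $\eta$.

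Let $\zeta_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Note that $|\zeta_0'|\le C\zeta_0^{1/2}$. For $m\ge2$ let $\psi=\psi_m$, let $\phi$ be as in Proposition \ref{energy}, and put
\[
E=\phi(H)+\psi(H)\big((1-\zeta)g+\zeta\hat g\big),\qquad\zeta=\zeta_0(\eps H).
\]
Since $\phi\ge c_m\eps^{-2}\psi$ where $\zeta\ne0$, we have $E\ge\phi/2$ for small $\eps$.

We repeat the proof of Proposition \ref{energy}. In case (R), by Lemma \ref{gibbs} and for a large fixed $\Lambda$, the main terms are at least
\[
\psi\big(\tfrac34|\nabla H|^2+|\nabla Y|^2+\zeta|\nabla Y|_\eta^2\big).
\]
The remaining terms contain an $H$-derivative of $E-\phi$. They are bounded by
\[
C_m\eps\psi\,(|\nabla H|+|\nabla Y|)\big(|\nabla H|+|\nabla Y|+\zeta^{1/2}|\nabla Y|_\eta\big).
\]
In case (I) the same holds without the terms in $|\nabla Y|_\eta$. Fix $\eps$ small. The rates are bounded where $\zeta<1$, so
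\begin{equation}\label{diss}
\frac d{dt}\int_\Omega E+\frac12\int_\Omega\psi\big(|\nabla H|^2+|\nabla Y|^2\big)\le C\int_\Omega\psi,
\end{equation}
and in case (I) the term $\int\psi\zeta|\omega^j|$ can be added on the left.

Poincar\'e's inequality gives $\int|H|^m\le C\int\psi|\nabla H|^2$, while $\psi\le C(1+|H|^{m-2})$. Hence $\frac d{dt}\int E+c\int E\le C$. So $\theta$ is bounded in $L^\infty(0,\infty;L^m)$ for all $m$, and $\theta,Y$ are bounded in $L^2(0,T;H^1)$ for each $T$.

Under polynomial growth, the rates are then bounded in $L^\infty(0,\infty;L^3)$. Estimate \eqref{sup}, with cut-offs on time intervals of length $2$, bounds $\theta$ in $L^\infty(\Omega\times(0,\infty))$. Under (I) alone, the additional term with $m=4$ gives $\int_0^T\int_{\{H>K\}}|\omega^j|\le C_TK^{-2}$ for large $K$, so the rates are equi-integrable. In both cases we conclude as in Section \ref{limit}.

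\section{Blow-up of the Temperature}

We now prove Theorem \ref{t3}. We prescribe a collapsing hot spot and compute the flow it generates. We then find mass fractions that supply the necessary enthalpy flux. Finally we use tracer species to express the resulting sources as functions of $(\theta,Y)$.

The solution will blow up at $(x_0,T)$, where $x_0\in\Omega$ is fixed and $T$ is small. We write
\[
\tau=T-t,\qquad L=\tau^{1/2},\qquad\ell=\tau^{5/8},\qquad y=(x-x_0)/L,
\]
and $\K=\{(x,t):3T/4\le t<T,\ |y|\le4\}$. The initial time of Theorem \ref{t3} will be $3T/4$. Let $\chi$ be smooth, radial and nonincreasing, with $\chi=1$ on the ball $B_1$ and $\chi=0$ outside $B_2$.

\subsection{The hot spot}
We first regularize $k$. Set
\[
m(s)=\int_1^\infty\frac{r^nk(r)^{-n/2}}{\cosh(\frac14\log(s/r))}\,dr,\qquad\tilde k(s)=s^{2+2/n}m(s)^{-2/n}.
\]
Since \eqref{crit} fails, $\int_0^\infty m(s)\,ds/s<\infty$. Also $|sm'|\le m/4$ and $|(s\partial_s)^im|\le C_im$. Integrating over $(s/2,s)$ only, we get $m(s)\ge cs^{n+1}k(s)^{-n/2}$ for $s\ge2$. Hence
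\begin{equation}\label{kt}
\tilde k\le Ck,\qquad\frac52\le\frac{s\tilde k'(s)}{\tilde k(s)}\le2+\frac4n .
\end{equation}
Define $\lambda=\lambda(\tau)$ by $m(\lambda)=\lambda L^n$, and from now on write $m$ for $m(\lambda(\tau))$. Then $-d\log\lambda/d\log\tau\in[4/5,2]$. For $\tau\le1$ it follows that
\begin{equation}\label{lam}
\tilde k(\lambda)=\lambda^2/\tau,\qquad\lambda\ge c\tau^{-4/5},\qquad m\ge c\lambda^{-1/4}\ge c\tau^{1/2}.
\end{equation}

The hot spot will leak heat at the rate $S=\lambda\tau^{-1}\chi(y)$. Its heat content is accordingly
\[
\M(\tau)=\|\chi\|_1\int_0^\tau m\,\frac{d\tau'}{\tau'} .
\]
This is finite and tends to $0$ with $\tau$, because $\int m(s)\,ds/s<\infty$. Put $\alpha=\M/m$, so that $c\le\alpha\le C\tau^{-1/2}$. The functions $\log\lambda$, $\log m$ and $\log\alpha$ have bounded derivatives of all positive orders in $\log\tau$. For $\alpha$ this follows from $\tau\partial_\tau\log\M=\|\chi\|_1/\alpha$. Define
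\[
P_0=\frac{\chi(y)}{(1-\chi(y)+\alpha^{-1/4})^4},\qquad P=1+\frac{\alpha P_0}{\int P_0\,dy},\qquad\Theta=\lambda(P-1),\qquad W=\lambda P .
\]
Then $\int\Theta\,dx=\M$, and $\int P_0\,dy$ is comparable with $\alpha$. The function $P(y,\tau)$ is radial and nonincreasing in $y$, constant on $B_1$, and equal to $1$ outside $B_2$. Since $(1-\chi+\alpha^{-1/4})^{-4}\le16+2P_0$, differentiation gives
\begin{equation}\label{P}
|\partial_y^\beta(\tau\partial_\tau)^iP|\le C_{\beta,i}P^{1+|\beta|/4},\qquad P\le C\alpha\le C\tau^{-1/2}.
\end{equation}
In particular
\begin{equation}\label{force}
|\partial_x^\beta\partial_t^i\Theta|+\tau|\partial_x^\beta\partial_t^iS|\le C_{\beta,i}\,\M L^{-n}\ell^{-|\beta|-2i}.
\end{equation}

The radial function $f(y,\tau)=\chi-m^{-1}\tau\partial_\tau(m(P-1))$ vanishes outside $B_2$. Its integral in $y$ is zero by the definition of $\M$. Hence
\[
Z=y\int_0^1f(sy,\tau)s^{n-1}ds=-y\int_1^\infty f(sy,\tau)s^{n-1}ds\qquad(y\neq0)
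\]
extends to a smooth field that vanishes outside $B_2$ and solves $\nabla_y\cdot Z=f$. We use the first formula for $|y|\le1$, and the second with the monotonicity of $P$ for $|y|\ge1$. They show that $Z$ obeys the same derivative bounds as $P$ in \eqref{P}. Differentiating $\Theta=L^{-n}m(P-1)$, we obtain
\begin{equation}\label{cont}
\partial_t\Theta+S=\nabla\cdot\Big(\frac{\Theta y}{2L}+\frac{\lambda Z}L\Big).
\end{equation}

\subsection{The flow}
Let $\xi(t)=\xi_0(t/T)$, where $\xi_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/4,\infty)$.

\begin{prop}\label{flow}
For small $T$ there are $u\in C^\infty((-\infty,T);\V)$ and $\vartheta\in C^\infty((-\infty,T);H^1_{\Gamma_0})$, vanishing for $t\le0$ and smooth inside $\Omega$, such that $v=e_n+u$ and $\theta=\xi\Theta+\vartheta$ satisfy \eqref{ns}, $\LL\vartheta=\xi S$, and their boundary conditions. The function $\theta$ is nonnegative, and bounded for $t\le T'<T$. Moreover $\|v\|_{H^1}\le C\tau^{-1/4}$ on $(0,T)$, and on $\K$
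\begin{equation}\label{vb}
|v|\le C/L,\qquad|\partial_x^\beta\partial_t^iv|\le C_{\beta,i}\,\ell^{-1-|\beta|-2i},\qquad\theta\ge cW .
\end{equation}
The constants are independent of $T$.
\end{prop}

\begin{proof}
We use the method of Fujita and Kato \cite{FK}. Let $\mathcal A$ be the self-adjoint operator of the form $Pr(\nabla\cdot,\nabla\cdot)$ on $\V$, or of the Dirichlet form on $H^1_{\Gamma_0}$. As $D(\mathcal A^{1/2})\subset L^6$, interpolation gives $D(\mathcal A^{1/4})\subset L^3$. By duality, $\|e^{-s\mathcal A}f\|_{H^1}\le Cs^{-3/4}\|f\|_{3/2}$. In the scalar case $e^{-s\mathcal A}$ is also a contraction of $L^{3/2}$.

For $w\in C^j((-\infty,T);X)$ vanishing for $t\le0$, set
\[
[w]_{X,b}=\sum_{i=0}^j\frac{\delta^i}{i!}\sup_t\tau^{b+5i/4}\|\partial_t^iw\|_X .
\]
The operator $\mathcal Df(t)=\int_0^\infty e^{-s\mathcal A}f(t-s)\,ds$ commutes with $\partial_t$. For $b\ge1/2$ we have $\int_0^\infty s^{-3/4}(\tau+s)^{-b}ds\le C\tau^{1/4-b}$, uniformly in $b$. Together with Leibniz's rule this gives
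\begin{gather*}
[\mathcal Df]_{H^1,b-1/4}\le C[f]_{L^{3/2},b}\quad(b\ge\tfrac12),\qquad[\mathcal Df]_{L^{3/2},1/2}\le C[f]_{L^{3/2},3/2}\quad\text{(scalar case)},\\
[v\cdot\nabla w]_{L^{3/2},b+1/4}\le C\big(T^{1/4}+[u]_{H^1,1/4}\big)[w]_{H^1,b},
\end{gather*}
with $C$ independent of $j$ and $\delta$. By \eqref{force}, $[\xi\Theta]_{L^{3/2},1/2}+[\xi S]_{L^{3/2},3/2}\le C\M(T)$, again with $C$ independent of $j$, provided that $\delta=\delta(j)$ is small.

If $T$ and $[u]_{H^1,1/4}$ are small, a Neumann series solves $\vartheta=\mathcal D(\xi S-v\cdot\nabla\vartheta)$, with
\[
[\vartheta]_{H^1,5/4}+[\vartheta]_{L^{3/2},1/2}\le C\M(T).
\]
The map $u\mapsto\vartheta$ is Lipschitz in these norms, with constant $C\M(T)$. Hence $u\mapsto\mathcal D(\sigma\theta e_n-v\cdot\nabla u)$ is a contraction of a ball $[u]_{H^1,1/4}\le C\M(T)$. The smallness required of $T$ does not depend on $j$, and the fixed points agree by uniqueness for $j=0$. The sign and boundedness of $\vartheta$ follow from the maximum principle and \eqref{sup}.

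Fix $(x,t)$ with $B_\ell(x)\subset\Omega$. The rescaled functions
\[
U_i=\ell^{1+2i}\partial_t^iv(x+\ell\,\cdot,t),\qquad\Xi_i=\ell^{3+2i}\partial_t^i\vartheta(x+\ell\,\cdot,t)
\]
are bounded in $H^1(B_1)$ for each $i$. They solve stationary Stokes and Poisson equations. The right sides consist of $U_{i+1}$, $\Xi_i$, $\Xi_{i+1}$, products $U_r\cdot\nabla U_{i-r}$ and $U_r\cdot\nabla\Xi_{i-r}$, and terms bounded with all their derivatives by \eqref{force}. Interior elliptic estimates, applied for all $i$ together, give successive bounds in $W^{2,3/2},H^2,H^3,\dots$ on smaller balls. This proves the second estimate in \eqref{vb}. Without rescaling, the same argument gives smoothness in all of $\Omega$.

For the first estimate let $U(y,s)=Lv(x_0+Ly,t+\tau s)$, with $t>0$ fixed. It is bounded in $L^\infty(-1,0;H^1(B_7))$ and solves the Navier-Stokes equations with a force bounded in $L^\infty(L^6)$. We follow Serrin \cite{Se}. The vorticity solves a heat equation whose right side consists of first derivatives of the force and of $U\otimes\operatorname{curl}U$. As $U\in L^\infty(L^6)$, local heat kernel estimates improve a bound for $\operatorname{curl}U$ in $L^\infty(L^r)$ to one in $L^\infty(L^{r'})$ whenever $1/r'>1/r-1/6$. Two steps lead from $r=2$ to $r=4$. Thus $U$ is locally bounded in $L^\infty(W^{1,4})$, and $|v|\le C/L$ for $|y|\le6$.

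Finally, let $t\ge3T/4$. The function $\lambda^{-1}\vartheta(x_0+Ly,t+\tau s)$ is nonnegative on $B_5\times(-1,0]$. It solves a heat equation with bounded drift and a nonnegative source that is at least $c$ on $B_1$. So it lies above the subsolution $c'(1+s)\chi(2y)$. By the weak Harnack inequality it is at least $c''$ on $B_4$ at $s=0$. Hence $\theta\ge\Theta+c''\lambda\ge cW$ on $\K$.
\end{proof}

By \eqref{vb} and \eqref{lam},
\begin{equation}\label{blow}
\|\theta(t)\|_2^2\ge c\lambda^2L^n=c\lambda m\ge c\lambda^{3/4}\longrightarrow\infty\qquad(t\to T).
\end{equation}
For $t\ge T/4$, \eqref{cont} gives
\begin{equation}\label{J}
\LL\theta=\nabla\cdot J,\qquad J=-\nabla W+\frac WL\,b,\qquad b=\frac{P-1}P\Big(Lv+\frac y2\Big)+\frac ZP .
\end{equation}
The field $J$ vanishes for $|y|\ge2$. Write $b=(b_1,\dots,b_n)$ and set
\begin{gather*}
b_0=-1-b\cdot y,\qquad b_{n+1}=0,\\
\varphi_0=W,\qquad\varphi_j=Wy_j\ \ (1\le j\le n),\qquad\varphi_{n+1}=-\sum_{j=0}^n\varphi_j .
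\end{gather*}
Since $\nabla\varphi_j=y_j\nabla W+We_j/L$ for $1\le j\le n$, we have for every constant $B$
\begin{equation}\label{dec}
J=\sum_{j=0}^{n+1}(B+b_j)\nabla\varphi_j .
\end{equation}
From \eqref{P} and \eqref{vb}, and then \eqref{kt} and \eqref{lam}, we obtain on $\K$
\begin{equation}\label{amp}
\begin{gathered}
|b_j|\le C,\qquad|\nabla b_j|^2+|\nabla^2b_j|+|\partial_tb_j|\le C\tau^{-3/2}\le C\tilde k(W),\\
|\nabla\varphi_j|^2+|\nabla^2\varphi_j|+|\partial_t\varphi_j|\le C\lambda^2P^{5/2}/\tau\le C\tilde k(W).
\end{gathered}
\end{equation}

\subsection{The tracers}
In this subsection all functions satisfy the boundary conditions of $\theta$. Let $\mathcal Gf$ be the solution of $\LL z=f$, $z(0)=0$.

Fix $z^0\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$, and let $\LL z_1=0$, $z_1(0)=z^0$. By \eqref{sup} and Proposition \ref{flow},
\[
\|z_1-z^0\|_\infty\le C\|\LL z^0\|_{L^3(\Omega\times(0,T))}\le CT^{1/12}.
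\]
We now fix $T$ so small that this is at most $1/4$, and that $z^0=1$ and $\theta\ge2$ on $\K$. Put $z_2=tz_1$. Then $\LL z_2=z_1$, and $z_2/z_1$ records the time wherever $z_1\neq0$. The next lemma provides tracers that record the position.

\begin{lem}\label{tracer}
There are bounded $f_3,\dots,f_{2n+4}\in C^\infty(\Omega\times(0,T))$, vanishing for $|y|\ge1$, such that, with $z_i=\mathcal Gf_i$, the map $(z_3,\dots,z_{2n+4})(\cdot,t)$ is an injective immersion of $\Omega$ for every $t\in(0,T)$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the Fr\'echet space of bounded smooth functions vanishing for $|y|\ge1$, with the topology of $L^\infty\cap C^\infty$. By \eqref{sup} and interior estimates, $\mathcal G$ is continuous from $L^\infty\cap C^\infty$ to $C^\infty$. Consider the functionals
\[
\Lambda z=z(x,t)-z(x',t)\quad(x\ne x'),\qquad\Lambda z=a\cdot\nabla z(x,t)\quad(|a|=1).
\]
They are parametrized by manifolds of dimensions $2n+1$ and $2n$.

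We claim that no $\Lambda\mathcal G$ vanishes on $\mathcal X$. The distribution $\Psi:f\mapsto\Lambda\mathcal Gf$ satisfies $\LL^*\Psi=\Lambda$, so it is smooth outside $\operatorname{supp}\Lambda$. If the claim failed, $\Psi$ would vanish on the open set $\{|y|<1\}$, which meets every time slice. We use unique continuation \cite{SS}: if a solution of a second order parabolic equation with smooth coefficients vanishes near a point, it vanishes near the connected component of the time slice through that point. Thus $\Psi$ is supported in at most two points, and is a finite sum of derivatives of Dirac masses. Then $\LL^*\Psi$ is zero or has order at least two. But $\Lambda$ is nonzero and has order at most one. This proves the claim.

We can therefore cover the parameter manifolds by countably many compact sets $\mathcal C$, on each of which $\Lambda\mathcal Gf_{\mathcal C}\ne0$ for a single $f_{\mathcal C}\in\mathcal X$. The set of $f\in\mathcal X^{2n+2}$ such that $\Lambda\mathcal Gf\ne0$ for all $\Lambda\in\mathcal C$ is open. It is also dense. Indeed it contains $f+sf_{\mathcal C}$, $s\in\R^{2n+2}$, unless $s=-\Lambda\mathcal Gf/\Lambda\mathcal Gf_{\mathcal C}$ for some $\Lambda\in\mathcal C$, and these values form a null set. Baire's theorem completes the proof.
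\end{proof}

All the $z_i$ are bounded. They also belong to $L^\infty(0,T';W^{1,6})$ for $T'<T$. This follows by solving Duhamel's equation in that space, since $v\in L^\infty(0,T';L^6)$ and, by reflection, $\|e^{s\Delta}\|_{L^3\to W^{1,6}}\le Cs^{-3/4}$.

\subsection{The mixture}
We take $n+4$ pairs of species $(Y_j',Y_j'')$, $0\le j\le n+3$, together with $2n+4$ tracers and one diluent. All masses equal $1$. The coefficient in \eqref{sm} is $1+d$ between the two members of a pair and $1$ otherwise. The enthalpies $h_i$ are $3$ and $1$ for the two members of each pair, and $2$ for the other species.

By \eqref{sm}, the unpaired species obey Fick's law $F_i=-\nabla Y_i$. For a pair, \eqref{sm} reads
\[
-\nabla Y_j'=F_j'+d(Y_j''F_j'-Y_j'F_j''),\qquad-\nabla Y_j''=F_j''-d(Y_j''F_j'-Y_j'F_j'').
\]
With $q_j=Y_j'-Y_j''$ and $s_j=1+d(Y_j'+Y_j'')$, this gives $F_j'+F_j''=-\nabla(Y_j'+Y_j'')$ and
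\[
F_j''-F_j'=\frac{\nabla q_j+q_j\nabla s_j}{s_j}=\nabla\frac{q_j}{s_j}+q_j\nabla\rho_j,\qquad\rho_j=\log s_j-\frac1{s_j}+\text{const}.
\]
Consequently
\begin{equation}\label{hF}
h\cdot Y=2+\sum_jq_j,\qquad-h\cdot F=\nabla\sum_j\Big(\frac{q_j}{s_j}+\frac{q_j\rho_j}2\Big)+\frac12\sum_j(q_j\nabla\rho_j-\rho_j\nabla q_j).
\end{equation}

Choose $Y^u$ with positive components, all $q_j=0$, and $s_{n+2}\ne s_{n+3}$. Normalize $\rho_j$ to vanish at $Y^u$. Then $(q_j,\rho_j)$ are smooth local coordinates for the $j$-th pair. Choose $B$ so that $B+b_j\ge1$ for $t\ge T/2$. For these times and a small $\delta>0$, set
\[
(q_j,\rho_j)=\delta\,\chi(y/2)\sqrt{B+b_j}\,\Big(\cos\frac{2\varphi_j}{\delta^2},\ \sin\frac{2\varphi_j}{\delta^2}\Big),\qquad0\le j\le n+1 .
\]
Put $\rho_{n+2}=\rho_{n+3}=0$, and determine $q_{n+2}$, $q_{n+3}$ from the invertible linear system
\[
\sum_jq_j=0,\qquad\sum_j\Big(\frac{q_j}{s_j}+\frac{q_j\rho_j}2\Big)=0 .
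\]
The mass fraction of the $i$-th tracer is its value in $Y^u$ plus $\delta z_i$. The diluent makes the total equal to $1$.

For small $\delta$, $Y$ stays in a compact subset of the interior of $\Sigma$. The paired species are constant for $|y|\ge4$, so \eqref{bc} holds. By \eqref{hF} and \eqref{dec}, $h\cdot Y=2$ and $-h\cdot F=\chi(y/2)^2J=J$. In view of \eqref{J},
\begin{equation}\label{src}
\LL\theta=-h\cdot R,\qquad\text{where }R=\partial_tY+v\cdot\nabla Y+\nabla\cdot F .
\end{equation}

\subsection{The reaction rates}
It remains to write $R$ as a function of $(\theta,Y)$. We regard the $z_i$ as affine functions of $Y$. Let $\omega^0(Y)$ convert the diluent into the second tracer at the rate $\delta z_1$, multiplied by a cut-off that equals $1$ on the range of $Y$ and vanishes near $\partial\Sigma$. Then $h\cdot\omega^0=0$.

For $t\ge3T/4$, the function $R^1=R-\omega^0(Y)$ takes values in $\E$ and vanishes outside $\K$. Its tracer components are bounded. Its paired components are bounded by $C(|\partial_t\hat Y|+|v||\nabla\hat Y|+|\nabla\hat Y|^2+|\nabla^2\hat Y|)$, where $\hat Y$ denotes the paired species. By \eqref{amp}, \eqref{vb} and \eqref{kt}, there is $C_2$ with
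\begin{equation}\label{Rb}
|R^1|\le C\tilde k(W)\le C_2\tilde k(\theta)\quad\text{on }\K .
\end{equation}

Let $\Upsilon=(\theta,Y)$ and consider the open sets
\[
\mathcal O=\{(x,t)\in\Omega\times(T/2,T):z_1>\tfrac12\},\qquad\mathcal U=\{z_1>\tfrac12,\ T/2<z_2/z_1<T\}\subset\R\times(Y^u+\E).
\]
Then $\K\subset\mathcal O=\Upsilon^{-1}(\mathcal U)$. By Lemma \ref{tracer} and $z_2/z_1=t$, the map $\Upsilon:\mathcal O\to\mathcal U$ is an injective immersion. It is proper, because $z_1>1/2$ forces $x\in\operatorname{supp}z^0$. So $\Upsilon(\mathcal O)$ is a closed embedded submanifold of $\mathcal U$. Also $\Upsilon(\K)$ is closed in the whole state space, since $\theta\to\infty$ on $\K$ as $t\to T$.

Each point of $\Upsilon(\K)$ has a neighborhood in $\mathcal U$ to which $R^1\circ\Upsilon^{-1}$ extends as a smooth $\E$-valued function bounded by $2C_2\tilde k(\theta)$. We take these neighborhoods in $\{\theta>1\}$ and at a fixed distance from $\partial\Sigma$. On the complement of $\Upsilon(\K)$ we take the function $0$. A partition of unity yields a smooth $\omega^1$ with $\omega^1(\theta,Y)=R^1$ on $\Omega\times[3T/4,T)$.

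The rates $\omega=\omega^0+\omega^1$ satisfy \eqref{rates} and, by \eqref{kt},
\begin{equation}\label{growth}
|\omega|\le C(1+\tilde k(\theta))\le C\min\big(k(\theta),(1+\theta)^{2+4/n}\big).
\end{equation}
By \eqref{src}, $(v,\theta,Y)$ solves \eqref{ns}--\eqref{bc} on $[3T/4,T)$. We translate time so that this interval becomes $[0,T_*)$.

\subsection{Uniqueness}
Denote the solution just constructed by $(\bar v,\bar\theta,\bar Y)$. Let $(v,\theta,Y)$ be a weak solution with the same data on $(0,T')$, $T'<T_*$, and denote differences by a tilde. On this interval $\bar\theta$ is bounded, $\bar u\in C^1([0,T'];\V)$ and $\nabla\bar Y\in L^\infty(L^6)$. The inequalities below are meant in integrated form.

We may test the equation for $u$ with $\bar u$, and conversely. Together with \eqref{leray} this gives
\[
\frac12\frac d{dt}\|\tilde u\|_2^2+Pr\|\nabla\tilde u\|_2^2\le\int_\Omega\big(|\tilde u|^2|\nabla\bar u|+\sigma|\tilde\theta||\tilde u|\big).
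\]
In the equation for $\tilde H$ we write $\tilde u\cdot\nabla\bar H=\nabla\cdot(\bar H\tilde u)$. Then \eqref{chain}, applied to truncations of $\tilde H^2$, gives
\[
\frac d{dt}\|\tilde H\|_2^2+\|\nabla\tilde H\|_2^2\le C\int_\Omega\big(|\nabla\tilde Y|^2+|\tilde Y|^2|\nabla\bar Y|^2+|\tilde u|^2\big).
\]
Next apply \eqref{chain} to the pair $(Y-Y^u,\bar Y-Y^u)$ and to $E=g(Y)-g(\bar Y)-g'(\bar Y)\cdot\tilde Y$, which is comparable with $|\tilde Y|^2$. With $w=g'(Y)-g'(\bar Y)$ and $r=w-g''(\bar Y)\tilde Y$, we find
\[
\frac d{dt}\int_\Omega E\le\int_\Omega\big(\tilde F\cdot\nabla w+\bar F\cdot\nabla r+\tilde\omega\cdot w+\bar\omega\cdot r-g''(\bar Y)(\tilde u\cdot\nabla\bar Y,\tilde Y)\big).
\]
Here $|r|\le C|\tilde Y|^2$ and $|\nabla r|\le C(|\tilde Y||\nabla\tilde Y|+|\tilde Y|^2|\nabla\bar Y|)$. By \eqref{g}, $\tilde F\cdot\nabla w\le-c|\nabla\tilde Y|^2+C|\tilde Y|^2|\nabla\bar Y|^2$. The local Lipschitz continuity of $\omega$ and \eqref{growth} give
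\[
|\tilde\omega\cdot w|\le C\big(|\tilde Y|^2+|\tilde\theta|^2+|\tilde\theta|^{2+4/n}\big).
\]

We add the first two inequalities to a large multiple of the third. The terms $\int|\tilde u|^2|\nabla\bar u|\le C\|\tilde u\|_4^2$ and $\int|\tilde Y|^2|\nabla\bar Y|^2\le C\|\tilde Y\|_3^2$ are handled by interpolation, and $\int|\tilde\theta|^{2+4/n}$ by \eqref{GN}. For $\mathcal Y=\|(\tilde u,\tilde H,\tilde Y)\|_2^2$ and $D=\|\nabla(\tilde u,\tilde H,\tilde Y)\|_2^2$ we obtain
\[
\mathcal Y(t)+\int_0^tD\le C\int_0^t\big(\mathcal Y+\mathcal Y^{2/n}D\big)\quad\text{for a.e. }t,
\]
with $\mathcal Y\in L^\infty$ and $D\in L^1$.

Let $t_*$ be the largest time up to which $\mathcal Y=0$ a.e., and suppose $t_*<T'$. The right side tends to $0$ as $t\downarrow t_*$. So $C\mathcal Y^{2/n}\le1$ a.e. on an interval to the right of $t_*$, and Gronwall's lemma gives $\mathcal Y=0$ there. This is a contradiction, and the two solutions coincide. Together with \eqref{blow}, this proves Theorem \ref{t3}.

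\end{document}
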